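# Discrete kink dynamics in the double-Morse chain: infinitely many sliding kinks and stability switchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Klein-Gordon chain with a double-Morse on-site potential, a model of proton transport along hydrogen bonds. For every positive anharmonicity, we prove that the chain supports exact travelling kinks without oscillating tails. Each velocity between $0.22$ and $1$, in units of the characteristic velocity, is attained along an infinite sequence of couplings $\kappa$, and the number of such velocities at a given coupling grows at least as $\sqrt\kappa$. An explicit quantization rule locates them. This establishes, for a lattice advance-delay equation, the mechanism conjectured by Alfimov, Medvedeva, and Pelinovsky. We also prove that the ion-centered and proton-centered stationary kinks exchange stability infinitely often, and we find the asymptotics of their energy difference.

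## I. INTRODUCTION

An ionic defect in a hydrogen-bonded chain can be modelled as a kink joining the two ordered states of the protons. The lattice hinders its motion in two ways. A kink at rest is trapped by the Peierls-Nabarro (PN) potential, and a moving kink loses energy to the phonons whose phase velocity equals its own velocity.

Both effects depend on the shape of the on-site potential [1,2]. For the double-Morse potential, Karpan, Zolotaryuk, Christiansen, and Zolotaryuk [3] found numerically that the two symmetric stationary kinks exchange stability several times as the coupling grows. They also computed two branches of *sliding* kinks, which travel without radiation. They attributed both findings to a sufficiently flat barrier.

Sliding kinks in related chains have been studied numerically and by formal asymptotics [4]. Exact ones are known for potentials constructed from a prescribed profile [5]. The existence theorems of Ref. [6] concern fronts that may carry oscillating tails.

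Alfimov, Medvedeva, and Pelinovsky [7] proposed a general explanation. Suppose that the nearest complex singularities of the continuum solution form a pair with equal imaginary parts. Then their contributions to the radiation should cancel at infinitely many parameter values. Similar oscillations had been noticed for area-preserving maps [8] and were later studied for standing lattice solitons [9].

Baldomá, Guardia, and Pelinovsky [10] proved this conjecture for a fourth-order ordinary differential equation. Theirs is the closest rigorous result, and they list the extension to advance-delay equations as open. Sequences of solitary waves have also been constructed in mass-in-mass lattices [11], where the cancellation comes from an antiresonance of internal oscillators.

Our main aim is to prove the conjecture for the travelling kinks of the chain of Ref. [3] (Theorem 1). In particular, no threshold of flatness is needed. The same method gives infinitely many stability switchings (Theorem 2). The stationary problem is one of separatrix splitting for a standard-like map, for which see Ref. [12] and the recent preprint [13]. We have not compared the hypotheses of Ref. [13] with our map, so the energy formula in Theorem 2 may overlap with that work.

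We solve the nonlinear equation only for wavenumbers below the first resonance. The remaining error is so small that its square is negligible even on the exponentially small scale of the radiation. Three ingredients have precedents. Akylas and Yang [14] used Volterra equations in the wavenumber to compute tails formally. Sign arguments for Stokes constants appear in Ref. [15]. Removing a resonance by a solvability condition follows Beale and Amick and Toland [16].

Section II introduces the model and states the results. Section III constructs the truncated kink. Section IV treats stationary kinks and the PN barrier, and Sec. V treats moving kinks. Section VI concludes.

## II. THE DOUBLE-MORSE CHAIN

### A. Equations of motion and the continuum kink

Fix $a,\beta>0$ and put $A=\beta a$. The proton displacements obey
$$\ddot u_n=\kappa(u_{n+1}-2u_n+u_{n-1})-V'(u_n),\qquad V(u)=\Big[\frac{\cosh A-\cosh\beta u}{\cosh A-1}\Big]^2 .\tag{1}$$
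The phonon gap is $\omega_0=\sqrt2\,\beta\coth(A/2)$. For a velocity $s=c\sqrt\kappa$ with $0\le c<1$, set
$$u_n(\tau)=\beta^{-1}Y\big(h(n-s\tau)\big),\qquad h=\frac{\omega_0}{\sqrt{\kappa(1-c^2)}} .$$
Then Eq. (1) becomes
$$LY=F(Y),\qquad F(Y)=\frac{\sinh Y\,(\cosh Y-\cosh A)}{\sinh^2A},\tag{2}$$
where $(1-c^2)LY=h^{-2}[Y(x+h)-2Y(x)+Y(x-h)]-c^2Y''$.

We write $\hat f(\xi)=(2\pi)^{-1}\int fe^{-i\xi x}dx$ and $\langle\xi\rangle=1+|\xi|$. The symbol of $1-L$ is
$$D(\xi)=1+\xi^2m(h\xi),\qquad m(k)=\frac{4k^{-2}\sin^2(k/2)-c^2}{1-c^2}.$$
Let $k_0=k_0(c)\le2\pi$ be the first positive zero of $m$. For $c=0$ it equals $2\pi$. For
$$c>c_*=\max_{t\ge\pi}|\sin t|/t\approx0.217$$
it is simple and is the only positive zero.

At $h=0$, Eq. (2) reads $Y''=F(Y)$ and has the kink
$$y_0(x)=\ln\frac{\cosh[(x+A)/2]}{\cosh[(x-A)/2]},\qquad \widehat{y_0'}(\xi)=\frac{\sin A\xi}{\sinh\pi\xi}.\tag{3}$$
Its nearest singularities are $\pm A\pm i\pi$. With $T_\pm=\tanh[(x\mp A)/2]$ and $\gamma=\coth A$, we have $e^{\pm y_0}=(\gamma\pm T_\pm)\sinh A$. Therefore
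$$F(y_0+q)=\tfrac14(\gamma+T_+)^2e^{2q}-\tfrac14(\gamma-T_-)^2e^{-2q}-\tfrac\gamma2(\gamma+T_+)e^{q}+\tfrac\gamma2(\gamma-T_-)e^{-q}.\tag{4}$$
The function $W=1-F'(y_0)=1-\frac12(T_+^2+T_-^2)+\gamma y_0'$ decays exponentially, and
$$\hat W(\xi)=\frac{2\xi\cos A\xi+\gamma\sin A\xi}{\sinh\pi\xi}=\big[4|\xi|\cos A\xi+O(1)\big]e^{-\pi|\xi|}.\tag{5}$$
For $Y=y_0+q$ we have $LY-F(Y)=G(q)-(1-L)q$, where
$$G(q)=(L-\partial_x^2)y_0+Wq-N(q),\qquad N(q)=F(y_0+q)-F(y_0)-F'(y_0)q .$$

### B. The quantization rule

Define
$$\kappa_0=\frac1{2a^2\tanh^2(\beta a/2)},\qquad \nu(\kappa,c)=\frac{Ak_0}{\pi h}=\frac{k_0(c)}{2\pi}\sqrt{\frac{(1-c^2)\kappa}{\kappa_0}} .\tag{6}$$
We shall show that sliding occurs near integer values of $\nu$, and stability switching near half-integer values of $\nu(\kappa,0)$.

Let $X_n$ and $Z_n$ be the spaces of real odd functions with norms
$$\|q\|_{X_n}=\|\langle x\rangle^nq\|_{L^2}+\|\langle x\rangle^nq\|_{L^\infty},\qquad \|f\|_{Z_n}=\|\langle x\rangle^{2n}f\|_{L^2}.$$
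A *sliding kink* is a solution of Eq. (2) with $c>0$ and $Y-y_0\in X_1$. It tends to $\pm A$ at $\pm\infty$. Solving Eq. (2) for $Y''$ shows that it is smooth and has finite energy.

**Theorem 1.** *Let $a,\beta>0$, and let $I\subset(c_*,1)$ be a compact interval. There are $\delta_0>0$ and a continuous function $\mu(\kappa,c)$, defined for large $\kappa$ and $c\in I$, such that a sliding kink with $\|Y-y_0\|_{X_1}\le\delta_0$ exists if and only if $\mu=0$. This kink is unique, and $\|Y-y_0\|_{X_1}=O(h^2)$. As $\kappa\to\infty$, uniformly on $I$,*
$$\mu=\frac2h\,e^{-\pi k_0/h}\big[\Theta(c)\sin\pi\nu+o(1)\big],\qquad k_0<\Theta(c)<\infty .\tag{7}$$
*Consequently:*

*(i) For each $c\in(c_*,1)$ and every large integer $j$, a sliding kink exists at a coupling*
$$\kappa=\Big(\frac{2\pi}{k_0}\Big)^2\frac{\kappa_0}{1-c^2}\,\big[j+o(1)\big]^2 .$$

*(ii) For every sufficiently large $\kappa$, there are at least $\frac34\sqrt{\kappa/\kappa_0}$ distinct positive sliding velocities.*

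Following Ref. [3], a stationary kink is *proton-centered* if $u_{-n}=-u_n$ and *ion-centered* if $u_{1-n}=-u_n$.

**Theorem 2.** *Let $a,\beta>0$ and $c=0$, so that $h=\omega_0/\sqrt\kappa$ and $\nu=\sqrt{\kappa/\kappa_0}$. For large $\kappa$ there is exactly one kink of each symmetry uniformly close to the continuum kink with the same center. Their energies satisfy*
$$E_{\rm p}-E_{\rm i}=-\frac{8\kappa}{\beta^2}\,e^{-2\pi^2/h}\big[\Lambda\cos\pi\nu+O(\kappa^{-1/6})\big],\tag{8}$$
*where $\Lambda>0$ is an absolute constant. Moreover:*

*(i) There is $C$ such that, whenever $|\cos\pi\nu|\ge C\kappa^{-1/6}$, the kink of lower energy has a positive definite Hessian and the other has exactly one unstable mode.*

*(ii) For every large $j$, the energies coincide at some $\kappa_j=\kappa_0[j+\frac12+O(j^{-1/3})]^2$. At these couplings, for any fixed $b<4\pi^2$, the kink can be moved by one site along a continuous path on which the energy varies by $O(e^{-b/h})$.*

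## III. KINK PROFILES BELOW THE FIRST RESONANCE

From now on $h$ is small, and either $c=0$ or $c\in I$. Constants may depend on $A$ and on the cutoff introduced below. They do not depend on $h$ or on $c\in I$.

### A. Perturbation theory on the real line

Put $B_0=(1-\partial_x^2)^{-1}$. The operator $B_0W$ is compact on $X_n$ and on $Z_0$. The only decaying solutions of $(-\partial_x^2+1-W)q=0$ are multiples of the even function $y_0'$. Hence $1-B_0W$ is invertible on these spaces.

**Lemma 1.** *Let $\mathcal A:Z_n\to X_n$ be linear operators with $\|\mathcal A-B_0\|\to0$ as $h\to0$. Then $q=\mathcal AG(q)$ has exactly one solution in a ball of $X_n$ of fixed small radius $\delta_0$. This solution is $O(h^2)$, and every $\tilde q$ in the ball satisfies*
$$\|q-\tilde q\|_{X_n}\le C\|\tilde q-\mathcal AG(\tilde q)\|_{X_n}.$$

*Proof.* Write the equation as
$$q=(1-B_0W)^{-1}\big[\mathcal A(L-\partial_x^2)y_0+(\mathcal A-B_0)Wq-\mathcal AN(q)\big].$$
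Taylor's formula gives $\|(L-\partial_x^2)y_0\|_{Z_n}=O(h^2)$. On the ball, $N:X_n\to Z_n$ has Lipschitz constant $O(\delta_0)$. The right side is therefore a uniform contraction. ∎

A *cutoff at $K$*, where $k_0/2<K<k_0$, is a fixed smooth even function $\chi$ of $k/k_0$. We require that $0\le\chi\le1$, that $\chi=1$ for $|k|\le K$, and that $\chi$ have compact support in $|k|<k_0$.

Let $B$ be the operator with symbol $\chi(h\xi)/D(\xi)$. This symbol and each of its derivatives are $O(\langle\xi\rangle^{-2})$ and converge locally uniformly to those of $B_0$. They therefore converge in $L^2\cap L^\infty$. The norm of $X_n$ is controlled by the $H^n\cap W^{n,1}$ norm of the Fourier transform. Thus Lemma 1 applies to $B$ for every $n$.

### B. A limiting Volterra equation

For functions of $k\ge0$, let $*$ denote convolution over $[0,k]$, and set
$$\mathcal G[\rho]=k\,[1-m(k)]+k*\sum_{l\ge1}\frac{(2\rho)^{*l}}{l!}.$$
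The behavior near each singularity will be described by the equations
$$k^2m\rho=\mathcal G[\rho]\quad(0\le k<k_0),\qquad k^2m\rho_\chi=\chi\,\mathcal G[\rho_\chi].\tag{9}$$
We put $\rho_\chi=0$ beyond the support of $\chi$, and write $g=\mathcal G[\rho]$ and $g_\chi=\mathcal G[\rho_\chi]$.

**Lemma 2.** *Equations (9) have unique continuous solutions that are $O(k)$ at the origin. The function $\rho_\chi$ is Lipschitz, $0\le\rho_\chi\le\rho$, and $\rho_\chi=\rho$ on $[0,K]$. For $c\in I$, the limit $\Theta=\lim_{k\uparrow k_0}g(k)$ exists, and*
$$k_0<\Theta\le C,\qquad g_\chi\le\Theta\ \text{ on }[0,k_0],\qquad \Theta-g_\chi(k_0)\le C(k_0-K),\tag{10}$$
*with $C$ independent of $\chi$.*

*Proof.* On a compact interval $[0,k_1]\subset[0,k_0)$, use the norm $\sup|\rho|/(ke^{\sigma k})$. Then
$$|\rho^{*l}|\le\|\rho\|^l\frac{k^{2l-1}e^{\sigma k}}{(2l-1)!}.$$
The linear part of $\rho\mapsto\mathcal G[\rho]/(k^2m)$ has norm at most
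$$\sup_k\ \min\{1/3,\ 2(\sigma k)^{-2}\}/m(k).$$
Since $m(0)=1$, this is below $1/2$ for large $\sigma$. The terms with $l\ge2$ have total Lipschitz constant $O(\sigma^{-2})$ on bounded sets, and the free term $(1-m)/(km)$ is $O(k)$. So both equations are solved by contraction.

Because $0<m\le1$, iteration from zero preserves positivity and gives $\rho_\chi\le\rho$. Uniqueness gives equality on $[0,K]$. The bounds $g_\chi=O(k^3)$ and $g_\chi'=O(k^2)$ show that $\rho_\chi$ is Lipschitz.

Now let $\rho_1=\rho\,1_{[0,k_0/2]}$. The convolution of two functions supported in $[k_0/2,\infty)$ vanishes below $k_0$. Hence, for $k_0/2\le k<k_0$,
$$g(k)=\mathcal G[\rho_1](k)+\int_{k_0/2}^kp(k-t)\rho(t)\,dt,\qquad p=2k+2k*\sum_{l\ge1}\frac{(2\rho_1)^{*l}}{l!}.\tag{11}$$
The same identity relates $g_\chi$ to $\rho_\chi$.

Here $0\le p(t)\le Ct$. Since the zero of $m$ is simple, $\rho(t)\le Cg(t)/(k_0-t)$. Thus $g(k)\le C+C\int_{k_0/2}^kg$, and Gronwall's inequality bounds $g$.

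Each term of $g$ is increasing, so $\Theta$ exists and $g_\chi\le\Theta$ on $[0,k_0]$. Also $\Theta>k_0[1-m(k_0)]=k_0$. Finally, subtracting the two versions of Eq. (11) gives
$$\Theta-g_\chi(k_0)\le\int_K^{k_0}p(k_0-t)\rho(t)\,dt\le C(k_0-K).\qquad∎$$

### C. The truncated kink

The interference of the two singularities is carried by the factor
$$P(\xi)=-2i\sin(A\xi)\,e^{-\pi|\xi|}.$$

**Lemma 3.** *Let $r=BG(r)$ be the solution given by Lemma 1, and let $U=1-F'(y_0+r)$. For $|\xi|\le8/h$,*
$$\hat r(\xi)=h\rho_\chi(h|\xi|)P(\xi)+O\big(h^2\langle\xi\rangle^{2/3}e^{-\pi|\xi|}\big),\tag{12}$$
$$\widehat{G(r)}(\xi)=h^{-1}g_\chi(h|\xi|)P(\xi)+O\big(h^{-2/3}e^{-\pi|\xi|}\big).\tag{13}$$
*For all real $\xi$,*
$$|\widehat{G(r)}(\xi)|+|\hat U(\xi)|\le C\langle\xi\rangle e^{-(\pi-h)|\xi|}.\tag{14}$$

*Proof.* By parity we may take $\xi\ge0$. For $0<d\le2$, let $\Gamma_d$ be the line $\operatorname{Im}x=d-\pi$. On it, let $\delta\ge d$ be the distance from $x$ to the nearer of the points $\pm A-i\pi$. Functions with bounded spectrum are entire, so for the functions below a contour shift gives
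$$|\hat f(\xi)|\le e^{-(\pi-d)\xi}\|f\|_{L^1(\Gamma_d)}.\tag{15}$$

*Step 1: an approximate solution.* Define $r_*$ by $\hat r_*=h\rho_\chi(h|\xi|)P$. We claim that, for $0\le\xi\le8/h$ and $k=h\xi$,
$$\widehat{G(r_*)}=h^{-1}g_\chi(k)P+O\big(h^2\langle\xi\rangle^2e^{-\pi\xi}\big).\tag{16}$$

By Eq. (3), the transform of $(L-\partial_x^2)y_0$ is $\xi(1-m)P/(1-e^{-2\pi\xi})$. This equals $h^{-1}k(1-m)P$ within the stated error.

In the transform of $Wr_*$, use Eq. (5) and $|\hat r_*(\eta)|\le Ch^2|\eta|e^{-\pi|\eta|}$. The region $\eta\notin[0,\xi]$ and the $O(1)$ term of Eq. (5) contribute within the error. What remains is
$$-4ie^{-\pi\xi}\int_0^\xi(\xi-\eta)\,h\rho_\chi(h\eta)\,\big[\sin A\xi+\sin A(2\eta-\xi)\big]\,d\eta .$$
The first sine gives $h^{-1}(k*2\rho_\chi)P$. The second gives $O(h^2\xi^2e^{-\pi\xi})$ after one integration by parts.

For $N(r_*)$, work on $\Gamma_d$ with $d=1/\langle\xi\rangle\ge h/9$. Put
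$$z_\pm=\frac{\pi-i(x\mp A)}h,\qquad w(z)=\int_0^\infty\rho_\chi(t)e^{-tz}dt,\qquad Q(t)=e^t-1-t .$$
Here $\operatorname{Re}z_\pm=d/h$. Integration by parts gives $|w(z)|\le C/(|z|\operatorname{Re}z)$.

The positive frequencies of $r_*$ sum to $w(z_+)-w(z_-)$. By oddness and the same bound, the negative frequencies contribute $O(h^2/(1+\delta))$. On the half-line $\operatorname{Re}x\ge0$ we therefore have
$$|r_*|+|w(z_+)|\le\frac{Ch^2}{d\,\delta}\le C',\qquad |r_*-w(z_+)|+|w(z_-)|\le\frac{Ch^2}{d(1+\delta)}.$$
On the same half-line, Eq. (4) gives
$$N(r_*)=-(hz_+)^{-2}Q(2r_*)+O\big((1+\delta^{-1})|r_*|^2\big).$$
The other half-line is symmetric. Hence the function
$$N_*=-(hz_+)^{-2}Q(2w(z_+))+(hz_-)^{-2}Q(2w(z_-))$$
satisfies $|N(r_*)-N_*|\le Ch^4d^{-2}(\delta^{-2}+\delta^{-3})$. The $L^1(\Gamma_d)$ norm of this difference is at most $Ch^4d^{-4}\le Ch^2\langle\xi\rangle^2$.

Since $z^{-2}$ is the Laplace transform of $k$, we have exactly
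$$-\hat N_*=h^{-1}P\cdot\Big(k*\sum_{l\ge2}\frac{(2\rho_\chi)^{*l}}{l!}\Big).$$
Together with Eq. (15), this proves Eq. (16).

By Eq. (9), $\chi g_\chi/(hD)=h\rho_\chi(1-1/D)$, and $h\rho_\chi/D=O(h^2)$. It follows that
$$|\hat r_*-\widehat{BG(r_*)}|\le Ch^2e^{-\pi|\xi|}.\tag{17}$$

*Step 2: the linear problem.* For real odd functions with spectrum in $|\xi|\le8/h$, define
$$\|f\|_\sigma=\sup_\xi\ \langle\xi\rangle^{-2/3}e^{(\pi-\sigma h)|\xi|}|\hat f(\xi)| ,$$
where $\sigma$ is large and $\sigma h\le1$. Until $\sigma$ is fixed, constants are independent of it. Equation (5) gives
$$e^{(\pi-\sigma h)\xi}|\widehat{Wf}(\xi)|\le\|f\|_\sigma\Big[\int_0^\xi4te^{-\sigma ht}(\xi-t)^{2/3}dt+C\langle\xi\rangle^2\Big].\tag{18}$$
Since $4\int_0^1t(1-t)^{2/3}dt=9/10$, the integral is at most
$$\xi^{8/3}\min\{9/10,\ 4(\sigma k)^{-2}\}.$$
For large $\sigma$, this minimum is at most $0.95\,m(k)$ on the support of $\chi$. The symbol of $B$ is at most $1/(\xi^2m)$ there. So there is a fixed $\xi_*$ such that the part $|\xi|\ge\xi_*$ of the supremum defining $\|BWf\|_\sigma$ is at most $0.99\|f\|_\sigma$.

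The part $|\xi|\le\xi_*$ is at most $C\|f\|_{L^2}$. Since $B\to B_0$, the operator $1-BW$ is uniformly invertible on $Z_0$, and hence
$$\|f\|_{L^2}\le C\|(1-BW)f\|_{L^2}\le C\|(1-BW)f\|_\sigma .$$
Combining the two parts gives $\|f\|_\sigma\le C\|(1-BW)f\|_\sigma$. The inverse on $Z_0$ preserves the present space, because $BWf$ always belongs to it. So $(1-BW)^{-1}$ is uniformly bounded in $\|\cdot\|_\sigma$.

*Step 3: the nonlinear problem.* We have $\|r_*\|_\sigma\le Ch^{5/3}$. Consider the ball $\|f-r_*\|_\sigma\le h^{5/3}$. For $\xi\le8/h$, take $d=\sigma h+1/\langle\xi\rangle$. Fourier inversion and Plancherel's identity give
$$\|f\|_{L^\infty(\Gamma_d)}\le C\langle\xi\rangle^{5/3}\|f\|_\sigma,\qquad \|f\|_{L^2(\Gamma_d)}\le C\langle\xi\rangle^{7/6}\|f\|_\sigma .$$
In particular, elements $f_1,f_2$ of the ball are uniformly bounded on $\Gamma_d$. By Eq. (4),
$$|N(f_1)-N(f_2)|\le Cd^{-2}(|f_1|+|f_2|)\,|f_1-f_2| .$$
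Now use $d^{-2}\le(\sigma h)^{-5/3}\langle\xi\rangle^{1/3}$, the Cauchy-Schwarz inequality, and Eq. (15). We obtain
$$|\widehat{N(f_1)}-\widehat{N(f_2)}|\le C\sigma^{-5/3}\langle\xi\rangle^{8/3}e^{-(\pi-\sigma h)\xi}\|f_1-f_2\|_\sigma .\tag{19}$$

Fix $\sigma$ so large that the map $f\mapsto(1-BW)^{-1}B[(L-\partial_x^2)y_0-N(f)]$ has Lipschitz constant at most $1/2$ on the ball. By Eq. (17), it moves $r_*$ by $O(h^2)$. It therefore has a fixed point within $O(h^2)$ of $r_*$.

This fixed point is small in $X_0$, so it equals $r$ by Lemma 1. Since $e^{\sigma h\xi}\le e^{8\sigma}$, Eq. (12) follows. Equations (16), (18), and (19) then give Eq. (13), because $h^2\langle\xi\rangle^{8/3}\le Ch^{-2/3}$.

*Step 4: the global bound.* Let $h\le d\le1$. By Eq. (12), $r$ is uniformly bounded in $L^2\cap L^\infty(\Gamma_d)$. The functions $y_0''$, $W$, and $\delta^{-2}$ have $L^1(\Gamma_d)$ norm $O(1/d)$.

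The second difference quotient of $y_0$ is an average of translates of $y_0''$. Also $|N(r)|\le C(1+\delta^{-2})|r|^2$. Hence $\|G(r)\|_{L^1(\Gamma_d)}\le C/d$.

The symbol of $B$ is bounded in $H^1$, so its kernel is bounded in $L^1$. Thus $r=BG(r)$ obeys the same bound as $G(r)$. So does $U$, since $|U|\le|W|+C(1+\delta^{-2})|r|$. Taking $d=\max(h,1/\langle\xi\rangle)$ in Eq. (15) proves Eq. (14). ∎

We call $y=y_0+r$ the *truncated kink*. Its residual $R=Ly-F(y)$ satisfies
$$\hat R(\xi)=[1-\chi(h\xi)]\,\widehat{G(r)}(\xi).\tag{20}$$
By Eq. (14), each Sobolev norm of $R$ is at most a power of $1/h$ times $e^{-\pi K/h}$. By Lemma 1, $\|R\|_{Z_n}\le C_n$ for every $n$. Hölder's inequality gives $\|R\|_{Z_1}\le\|R\|_{L^2}^{1-1/n}\|R\|_{Z_n}^{1/n}$. Taking $n$ large, we get
$$\|R\|_{Z_1}=O(e^{-\pi K'/h})\quad\text{for every }K'<K.\tag{21}$$

## IV. STABILITY SWITCHINGS AND THE PEIERLS-NABARRO BARRIER

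In this section $c=0$, $\pi<K<2\pi$, and we prove Theorem 2. The energy of a configuration $u_n=Y_n/\beta$ is $(\omega_0/\beta)^2J(Y)$, where
$$J(Y)=\sum_n\Big[\frac{(Y_{n+1}-Y_n)^2}{2h^2}+\frac{(\cosh Y_n-\cosh A)^2}{2\sinh^2A}\Big].$$

### A. Energy of the truncated kink

Put $y_n^\theta=y(h(n-\theta))$. The gradient of $J$ at $y^\theta$ is the sequence $-R(h(n-\theta))$. Poisson summation for the odd function $Ry'$ gives
$$\frac{d}{d\theta}J(y^\theta)=h\sum_n(Ry')(h(n-\theta))=-4\pi\sum_{l\ge1}M_l\sin2\pi l\theta,\qquad M_l=i\,\widehat{Ry'}(2\pi l/h).$$
By Eqs. (3) and (12), for $t\ge0$,
$$\widehat{y'}(t)=2e^{-\pi t}\big\{[1+ht\rho_\chi(ht)]\sin At+O(h^{1/3}+e^{-t})\big\}.$$
Together with Eq. (14), this gives $|M_l|\le C(l/h)^2e^{-2\pi l(\pi-h)/h}$. So the harmonics $l\ge2$ and their $\theta$-derivatives sum to $O(h^{-2}e^{-4\pi^2/h})$.

Let $\Xi=2\pi/h$. In $M_1=i\int\hat R(\eta)\widehat{y'}(\Xi-\eta)d\eta$, the region $\eta\notin[0,\Xi]$ contributes $O(h^{-1}e^{-\pi\Xi})$. Inside that interval, use Eqs. (13) and (20) and the identity
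$$2\sin A\eta\,\sin A(\Xi-\eta)=\cos A(2\eta-\Xi)-\cos A\Xi .$$
After integration by parts, the first cosine also contributes $O(h^{-1}e^{-\pi\Xi})$. Since $A\Xi=\pi\nu$, we find
$$M_1=-2h^{-2}e^{-2\pi^2/h}\big[\Lambda\cos\pi\nu+O(h^{1/3})\big],\tag{22}$$
where
$$\Lambda=\int_K^{2\pi}[1-\chi(k)]\,g_\chi(k)\,\big[1+(2\pi-k)\rho(2\pi-k)\big]\,dk>0 .$$

### B. Exact kinks and their stability

Let $\psi=\partial_\theta y^\theta$. We first show that the Hessian $H$ of $J$ is uniformly positive on $\psi^\perp\subset\ell^2$, at all configurations within a fixed small uniform distance of $y^\theta$.

Otherwise, there are $h\to0$, configurations whose distance from $y^\theta$ tends to zero, and vectors $z\perp\psi$ with $h\sum z_n^2=1$ and $\limsup h(Hz,z)\le0$. The piecewise linear interpolants of $z$ on the grid $h(n-\theta)$ are bounded in $H^1$. A subsequence converges weakly and locally uniformly to a function $z_0$ with
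$$\int z_0^2\le1,\qquad\int z_0y_0'=0,\qquad 1+\int(z_0'^2-Wz_0^2)\le0 .$$
Then $z_0\ne0$, and the quadratic form of $-\partial_x^2+1-W$ is nonpositive on $z_0$. This is impossible, because $y_0'>0$ is the simple ground state of that operator, with eigenvalue zero.

Now solve
$$\nabla J(y^\theta+z)=\lambda\psi,\qquad z\perp\psi ,$$
for $(z,\lambda)$. Write $\lesssim$ for an inequality up to a power of $1/h$. By the positivity just proved, the linearized system has an inverse of norm $\lesssim1$. The higher derivatives of $J$ are also $\lesssim1$.

The sampling inequality $h\sum_n|f(h(n-\theta))|^2\le C\|f\|_{H^1}^2$ shows that $\nabla J(y^\theta)$ and its $\theta$-derivatives are $\lesssim e^{-\pi K/h}$. Contraction and implicit differentiation give a locally unique solution, with $z$ and its first two $\theta$-derivatives $\lesssim e^{-\pi K/h}$.

Put $Y^\theta=y^\theta+z$ and $\mathcal J(\theta)=J(Y^\theta)$. The energy correction is quadratically small:
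$$|\mathcal J(\theta)-J(y^\theta)|=\Big|\int_0^1(\nabla J(y^\theta+tz),z)\,dt\Big|\lesssim e^{-2\pi K/h}.$$
The same bound holds for two derivatives of the difference. Thus, for $2\pi^2<b<2\pi K$,
$$\mathcal J(\theta)=\text{const}+2M_1\cos2\pi\theta+O(e^{-b/h})\quad\text{in }C^2.\tag{23}$$

By local uniqueness, the construction respects reflections and lattice shifts. Hence $\mathcal J$ is even and 1-periodic. Moreover $\mathcal J'=\lambda(\psi,\partial_\theta Y^\theta)$, and this scalar product is nonzero. So $\lambda=0$ at $\theta=0$ and $\theta=\frac12$, which gives exact proton-centered and ion-centered kinks.

The difference of two configurations of the same symmetry is orthogonal to $\psi$. Hence $J$ is strictly convex in each symmetry class near $y^\theta$. The two kinks are therefore locally unique, independent of $\chi$, and continuous in $h$.

Equations (22) and (23) now give Eq. (8). They also show that $\Lambda$ does not depend on $\chi$.

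At either kink, differentiating in $\theta$ gives $H\partial_\theta Y^\theta=\lambda'\psi$. Thus $\partial_\theta Y^\theta$ is $H$-orthogonal to $\psi^\perp$, and
$$(H\partial_\theta Y^\theta,\partial_\theta Y^\theta)=\mathcal J''.$$
So $H$ is positive definite if $\mathcal J''>0$, and it has exactly one negative eigenvalue if $\mathcal J''<0$. With Eqs. (22) and (23), this proves part (i).

The couplings $\kappa_j$ are obtained from Eq. (8) by the intermediate value theorem. At these couplings, Eq. (23) forces $M_1=O(e^{-b/h})$, so $\mathcal J$ varies by $O(e^{-b/h})$. Since $K$ can be taken arbitrarily close to $2\pi$, part (ii) follows. ∎

## V. MOBILITY OF DISCRETE KINKS

We now take $c\in I$ and prove Theorem 1.

### A. Reduction to one scalar condition

We have $h^2D=h^2+k^2m(k)$. The function $k^2m$ has a single positive zero, which is simple, and it behaves like a negative multiple of $k^2$ at infinity. Hence $D$ has exactly one positive zero, $\xi_0=k_0/h+O(h)$, and
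$$\frac1{D(\xi)}=\frac{h\,S(\xi)}{\xi-\xi_0},\qquad |S|+|S'|\le C\qquad\Big(\xi\ge\frac{k_0}{2h}\Big).\tag{24}$$

Fix a smooth even real function $\vartheta$ supported in $[-1,1]$, with $\vartheta(0)=1$. Define a real odd function $\phi$ by $i\hat\phi=\vartheta(\xi-\xi_0)-\vartheta(\xi+\xi_0)$. For $f\in Z_1$, set
$$\ell(f)=i\hat f(\xi_0)\in\mathbb R,\qquad \widehat{\mathcal Kf}=\frac{\hat f-\ell(f)\hat\phi}{D}.$$
The numerator lies in $H^2$ and vanishes at $\pm\xi_0$. By Eq. (24), the norm of $\widehat{\mathcal Kf}$ in $H^1\cap W^{1,1}$ over $|\xi|\ge k_0/2h$ is $O(h)\|f\|_{Z_1}$. On the complementary interval, the symbol comparison of Sec. III A applies. Therefore $\mathcal K\to B_0$ in norm as operators $Z_1\to X_1$.

Lemma 1 now gives a unique small solution of $q=\mathcal KG(q)$. Define $\mu=\ell(G(q))$. Then $Y=y_0+q$ satisfies
$$LY-F(Y)=\mu\phi .$$
If $\mu=0$, this is a sliding kink. Conversely, a sliding kink $y_0+\tilde q$ satisfies $D\hat{\tilde q}=\widehat{G(\tilde q)}$ with $\hat{\tilde q}$ continuous. Hence $\ell(G(\tilde q))=0$ and $\tilde q=\mathcal KG(\tilde q)$. If $\|\tilde q\|_{X_1}\le\delta_0$, it follows that $\tilde q=q$ and $\mu=0$.

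The operator $\mathcal K$ is strongly continuous in $(h,c)$. This is clear when $\hat f$ is smooth with compact support, and it extends to all $f$ by density. Since the contraction is uniform, $q$ and $\mu$ are continuous.

### B. Asymptotics of the scalar condition

Fix $0<\varepsilon<1/8$. Let $r$ and $R$ correspond to a cutoff at $K=(1-\varepsilon)k_0$. Below, $C_0$ denotes constants that are *independent of $\varepsilon$*, and $h$ is small depending on $\varepsilon$. Put
$$\xi_1=(1-2\varepsilon)\xi_0,\qquad v=q-r,\qquad f=R+G(q)-G(r).$$
Since $\chi(h\xi_0)=0$, we have $r=\mathcal K[G(r)-R]$ and $\ell(G(r)-R)=0$. Thus
$$v=\mathcal Kf,\qquad\mu=\ell(f).$$
Lemma 1 and Eq. (21) give
$$\|v\|_{X_1}+\|f\|_{Z_1}\le he^{-\pi\xi_1}.\tag{25}$$

To keep the constants independent of $\varepsilon$, we linearize at a second truncated kink $y_0+r^\circ$, whose cutoff is fixed at $3k_0/4$. The same argument gives $\|q-r^\circ\|_{X_1}\le e^{-2\pi\xi_0/3}$. With $U=1-F'(y_0+r^\circ)$, Taylor's formula yields
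$$f=R+Uv+\mathcal E,\qquad |\mathcal E|\le C_0(|q-r^\circ|+|v|)\,|v| .$$
In particular, $\|\hat{\mathcal E}\|_{L^\infty}\le C_0e^{-4\pi\xi_0/3}$.

Let $\bar\xi$ denote the point of $[\xi_1,\xi_0]$ nearest to $\xi$, and define the finite number
$$M=\sup_{\xi\ge\xi_1}e^{\pi\bar\xi}|\hat f(\xi)| .$$
For $\xi\ge\xi_1$ and real $\eta$, put $\zeta=\max(\bar\xi-\bar\eta,0)$. Then $\zeta\le|\xi-\eta|$ and $h\zeta\le2\pi$. Equation (14), applied to the fixed cutoff, gives
$$e^{\pi\bar\xi}|\widehat{Uv}(\xi)|\le C_0\int\langle\zeta\rangle\,e^{-(|\xi-\eta|-\zeta)}\,e^{\pi\bar\eta}|\hat v(\eta)|\,d\eta .$$
We split the integral into three regions.

(a) *The region $\eta\le\xi_1$.* Here $|\xi-\eta|-\zeta\ge\xi_1-\eta$ and $\langle\zeta\rangle\le C_0/h$. Since $X_1\subset L^1$, Eq. (25) bounds the contribution by $C_0$.

(b) *The region $\eta\ge\xi_1$, $|\eta-\xi_0|\ge1$.* Equation (24) gives $e^{\pi\bar\eta}|\hat v|\le C_0hM/|\eta-\xi_0|$. Also $\langle\zeta\rangle\le2|\eta-\xi_0|$. The interval $[\xi_1,\xi_0]$ has length at most $C_0\varepsilon/h$, and $\zeta=0$ for $\eta>\xi_0$. So the contribution is at most $C_0(\varepsilon+h)M$.

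(c) *The region $|\eta-\xi_0|\le1$.* Here $\zeta\le1$. The numerator of $\hat v$ is at most $C_0Me^{-\pi\xi_0}$. It vanishes at $\xi_0$, and by Eq. (25) its Lipschitz constant is at most $C_0e^{-\pi\xi_1}$. With $t_0=e^{-\pi(\xi_0-\xi_1)}$, we get
$$e^{\pi\bar\eta}|\hat v(\eta)|\le C_0h\min\Big\{\frac M{|\eta-\xi_0|},\ \frac1{t_0}\Big\}.$$
The contribution is therefore at most $C_0h\,[M\ln(1/t_0)+1]\le C_0(\varepsilon M+1)$.

Adding the three regions gives, for $h\le\varepsilon$,
$$\sup_{\xi\ge\xi_1}e^{\pi\bar\xi}|\hat f-\hat R|\le C_0(\varepsilon M+1).\tag{26}$$

Next we bound $\hat R$. For $\xi_1\le\xi\le8/h$, Eqs. (10), (13), and (20) give
$$e^{\pi\bar\xi}|\hat R|\le\frac2h\,e^{-\pi(\xi-\bar\xi)}\,[g_\chi(h\xi)+o(1)]\le\frac2h\,[\Theta+o(1)] .$$
For $\xi>8/h$, the left side tends to zero uniformly by Eq. (14), because $k_0\le2\pi<8$.

For small $\varepsilon$, Eq. (26) therefore implies $M\le C_0/h$. Evaluating Eq. (26) at $\xi_0$ gives
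$$|\mu-\ell(R)|\le C_0(\varepsilon/h+1)\,e^{-\pi\xi_0}.$$
By Eq. (13),
$$\ell(R)=\frac2h\,e^{-\pi\xi_0}\big[g_\chi(k_0)\sin A\xi_0+o(1)\big].$$
With Eq. (10), we conclude that
$$\limsup_{h\to0}\ \sup_{c\in I}\Big|\frac h2e^{\pi\xi_0}\mu-\Theta\sin A\xi_0\Big|\le C_0\varepsilon .$$
The left side does not depend on $\varepsilon$, so it is zero. Since $\xi_0=k_0/h+O(h)$, Eq. (7) is proved.

### C. Counting the sliding velocities

For large $\kappa$, Eq. (7) shows that $\mu$ has opposite signs at consecutive half-integer values of $\nu$. It can vanish only where $\nu$ is within $o(1)$ of an integer. Varying $\kappa$ at fixed $c$ proves part (i).

For part (ii), fix $\kappa$ and vary $c$. At $c=0.22>c_*$ we have $k_0>5$, because $\sin(2.5)/2.5>0.22$. The factor $k_0\sqrt{1-c^2}/2\pi$ in Eq. (6) thus exceeds $0.77$ there. Choose $c_2<1$ at which this factor is below $0.01$, and take $I=[0.22,c_2]$. Then $\mu$ changes sign on $I$ at least $0.76\sqrt{\kappa/\kappa_0}-2$ times. This completes the proof of Theorem 1. ∎

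Table I evaluates Eq. (6) at the parameter values reported in Ref. [3]. These are the lowest branches, and the theorems are not claimed to cover them. The half-integer rule is nevertheless accurate there, while the integer rule is rougher.

**TABLE I.** The quantity $\nu$ at the numerical data of Ref. [3], with $a=0.25$.

| Event | $\beta$ | $\kappa$ | $s$ | $\nu$ | Rule |
|---|---|---|---|---|---|
| switching | 5 | 64.10 | 0 | 1.57 | 3/2 |
| switching | 10 | 24.547 | 0 | 1.49 | 3/2 |
| switching | 10 | 71.288 | 0 | 2.53 | 5/2 |
| switching | 20 | 17.383 | 0 | 1.45 | 3/2 |
| switching | 50 | 16.172 | 0 | 1.42 | 3/2 |
| sliding | 10 | 100 | 6.227 | 1.20 | 1 |
| sliding | 10 | 100 | 2.463 | 2.30 | 2 |

## VI. CONCLUSIONS

For every $\beta>0$, the double-Morse chain has exact sliding kinks, and their number is unbounded as the coupling grows. Its symmetric stationary kinks exchange stability infinitely often. Both effects come from the interference of two complex singularities of the continuum kink. Their amplitudes $\Theta$ and $\Lambda$ are nonzero because every term in the Volterra equation (9) is positive, so the proofs need no numerical evaluation of these constants.

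The flatness of the barrier sets the coupling scale $\kappa_0$. This scale diverges like $2/(a^4\beta^2)$ as $\beta\to0$, where the singularities merge and the model becomes the $\phi^4$ chain.

The theorems are asymptotic in $\kappa$, so they do not establish the particular narrow kinks computed in Ref. [3]. We have not shown that each window around an integer or half-integer value of $\nu$ contains only one zero. The dynamical stability of the sliding kinks is not addressed, nor is the range $0<c\le c_*$, where several phonons resonate at once.

## References

[1] M. Peyrard and M. Remoissenet, Phys. Rev. B **26**, 2886 (1982).

[2] A. V. Savin, Y. Zolotaryuk, and J. C. Eilbeck, Physica D **138**, 267 (2000).

[3] V. M. Karpan, Y. Zolotaryuk, P. L. Christiansen, and A. V. Zolotaryuk, *Discrete kink dynamics in hydrogen-bonded chains I: The one-component model*, arXiv:nlin/0208049.

[4] A. A. Aigner, A. R. Champneys, and V. M. Rothos, Physica D **186**, 148 (2003); O. F. Oxtoby, D. E. Pelinovsky, and I. V. Barashenkov, Nonlinearity **19**, 217 (2006).

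[5] V. H. Schmidt, Phys. Rev. B **20**, 4397 (1979); S. Flach, Y. Zolotaryuk, and K. Kladko, Phys. Rev. E **59**, 6105 (1999).

[6] G. Iooss and D. E. Pelinovsky, Physica D **216**, 327 (2006); B. Buffoni, H. Schwetlick, and J. Zimmer, arXiv:1507.03189.

[7] G. L. Alfimov, E. V. Medvedeva, and D. E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014); arXiv:1309.0183.

[8] V. G. Gelfreich, V. F. Lazutkin, and M. B. Tabanov, Chaos **1**, 137 (1991); V. Gelfreich and C. Simó, Discrete Contin. Dyn. Syst. B **10**, 511 (2008).

[9] G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, Nonlinearity **32**, 3445 (2019).

[10] I. Baldomá, M. Guardia, and D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.

[11] T. E. Faver, R. H. Goodman, and J. D. Wright, *Solitary waves in mass-in-mass lattices*, arXiv:2002.05573.

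[12] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

[13] I. Baldomá, D. Gil-Rams, and P. Martín, *Splitting of separatrices in generalized standard maps*, arXiv:2611.19842.

[14] T. R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).

[15] Yu. B. Suris, Nonlinearity **7**, 1225 (1994); V. Gelfreich and D. Sauzin, Ann. Inst. Fourier **51**, 513 (2001).

[16] J. T. Beale, Commun. Pure Appl. Math. **44**, 211 (1991); C. J. Amick and J. F. Toland, Eur. J. Appl. Math. **3**, 97 (1992).
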